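\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\srd}{\,\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
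\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\oh}{\bar h}
\newcommand{\oX}{\bar X}
\newcommand{\oPsi}{\bar\Psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mixing for Navier-Stokes equations beneath a moving beam]{Unique ergodicity and mixing for stochastically forced Navier-Stokes equations beneath a moving elastic beam}
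\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional incompressible Navier-Stokes fluid in a periodic channel whose upper wall is a damped elastic beam. The system is driven by white-in-time noise, and the fluid domain moves with the beam. We prove that there is a unique invariant measure, and that the law of every solution converges to it in the energy topology at a stretched exponential rate. The initial state may be arbitrarily large and arbitrarily close to contact. The result covers every viscosity and every noise intensity, provided that the beam is stiff enough and that sufficiently many modes are forced. It also covers every beam under weak noise of arbitrary structure. A random load brings the beam arbitrarily close to the bottom, but the gap shrinks at most like a power of $1/\log t$.

The proof combines a Lyapunov function that is valid up to contact with a Foias-Prodi estimate for solutions on different domains. This appears to be the first ergodicity result for the incompressible Navier-Stokes equations with a moving elastic boundary.
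\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines the long-time statistics of a randomly forced viscous fluid that is bounded from above by an elastic beam. The interface moves, so the fluid domain is one of the unknowns. We show that the system forgets its initial state and approaches a unique statistical equilibrium faster than any power of time. Two difficulties are absent from the theory on fixed domains. First, Gaussian forcing drives the beam arbitrarily close to the bottom, where the usual estimates degenerate, and one has to show that the beam leaves this region again, uniformly in time. Second, a coupling argument has to compare velocity fields that live on different domains and have only finite energy.

For the two-dimensional Navier-Stokes equations on a {\em fixed} domain, unique ergodicity goes back to Flandoli and Maslowski \cite{FM}. Noise acting on a large finite number of modes was treated by E, Mattingly, and Sinai \cite{EMS}, by Bricmont, Kupiainen, and Lefevere \cite{BKL}, and by Kuksin and Shirikyan, see \cite{KS}. These works rely on the determining modes of Foias and Prodi \cite{FP}. Hairer and Mattingly \cite{HM} covered highly degenerate noise on the torus.

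In {\em deterministic} fluid-structure interaction (FSI), the central global result is due to Grandmont and Hillairet \cite{GH}: a viscoelastic beam above a two-dimensional fluid does not touch the bottom in finite time, and strong solutions are global. For the undamped beam, Schwarzacher and Su \cite{SSu} obtained strong solutions up to contact, and Liu \cite{Liu} recently excluded contact. The lower bound for the gap in \cite{Liu} decays exponentially in time. Attractors are known for models with a linear fluid and a fixed interface, see Chueshov and Ryzhkova \cite{CR}.

The theory of {\em stochastic} FSI has so far been concerned with solvability on finite time intervals. Kuan and \v{C}ani\'c \cite{KC} treated a linear model. Martingale solutions on moving domains were constructed by Tawri and \v{C}ani\'c \cite{TC} and by Breit, Mensah, and Moyo \cite{BMM}, up to a possible degeneration of the geometry. Breit and Mensah \cite{BM} showed that a suitable strong transport noise prevents self-intersection of a shell up to a given time with high probability. Our starting point is the work of Brandt, Hieber, and Roy \cite{BHR} on global pathwise well-posedness for a Navier-Stokes fluid and a Kelvin-Voigt beam under additive noise, coupled across a fixed interface. We keep their beam and additive noise, but let the interface move.\footnote{On a fixed domain, convection contributes the flux $\frac12\int v^3\srd x$ to the energy balance, where $v$ is the beam velocity. This term does not appear in the proof of \cite[Prop.~6.2]{BHR}, and we do not know how to control it there. On the moving domain it is cancelled by the motion of the boundary. No result of \cite{BHR} is used below.} We are not aware of an earlier result on the existence or the uniqueness of invariant measures for such a problem.

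Let us describe the model. Let $\T=\R/L\mathbb Z$, let $h(t,x)>0$ be the height of the beam, and set $\cF_h=\{(x,y):x\in\T,\ 0<y<h(x)\}$. The fluid velocity $u$, the pressure $\pi$, and the beam velocity $v=\del_th$ satisfy
\begin{equation}\label{eq:FSI}
\left\{
\begin{aligned}
\rd u+\bigl((u\cdot\nabla)u-\mdiv\sigma(u,\pi)\bigr)\srd t&=\textstyle\sum_jf_j\srd\beta_j,\qquad \mdiv u=0,&&\text{in }\cF_{h(t)},\\
\rd v+\bigl(\alpha\del_x^4h+\gamma\del_x^4v\bigr)\srd t&=-\mre_2\cdot\sigma(u,\pi)|_{y=h}\,n_h\srd t+\textstyle\sum_jg_j\srd\beta_j,&&\text{on }\T,\\
u|_{y=h}&=v\,\mre_2,\qquad u|_{y=0}=0,&&\text{on }\T.
\end{aligned}
\right.
\end{equation}
Here $\sigma(u,\pi)=\nu(\nabla u+\nabla u^\top)-\pi I_2$ and $n_h=(-\del_xh,1)$. The viscosity $\nu$, the damping $\gamma$, and the bending stiffness $\alpha$ are positive. The densities and the conserved mean value of $h$ are set to one. After a change of the unit of time, we may and do assume $\alpha\ge1$. The $\beta_j$, $j\ge1$, are independent standard Brownian motions, and we fix a number $B>0$ with
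\[
\sum_{j\ge1}\Bigl(\|f_j\|_{\rW^{1,\infty}(\T\times(0,\infty))}^2+\|g_j\|_{\rL^2(\T)}^2\Bigr)\le B .
\]
A second number $\Lambda$, defined in \eqref{eq:Lambda}, is the smallest dissipation rate of a velocity field on which the noise does no work. It depends only on the span of the pairs $(f_j,g_j)$. It is always bounded below by a positive constant, and it becomes arbitrarily large when a large finite number of fluid modes is forced.

The following statement summarizes Theorems~\ref{thm:wp} and~\ref{thm:mixing} and Proposition~\ref{prop:near}.

\begin{thm}\label{thm:intro}
There is $\eps_0=\eps_0(L,\nu,\gamma)>0$ such that the following holds whenever
\begin{equation}\label{eq:hyp}
B+B^2\le\eps_0\min\{\alpha,\Lambda\}.
\end{equation}
\begin{enumerate}[(a)]
\item System \eqref{eq:FSI} has exactly one invariant probability measure $\fm$. For every positive initial height in $\rH^3(\T)$ and every initial velocity of finite energy, the law of the solution converges to $\fm$ at the rate $\exp(-t^{\delta_0})$ in the bounded Lipschitz metric of the energy norm. The exponent $\delta_0>0$ is absolute.
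\item Almost surely, $\min_xh(t,x)\ge c(\log t)^{-12}$ for all large $t$, where $c>0$ is a constant.
\item If $f_1=0$ and $g_1$ is not constant, then $\fm(\min_x h<\eps)>0$ for every $\eps>0$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:hyp} contains two regimes. It allows any viscosity and any intensity $B$, hence any Reynolds number, if the beam is stiff and enough modes are forced. The noise may then act on the fluid alone. It also allows any beam and any sufficiently weak noise, for instance one Brownian load on the beam. By (c), the problem cannot in general be confined to a neighborhood of the flat channel in either regime.

The proof has three main ingredients. The first is a Lyapunov function. It is built on the multiplier of \cite{GH}, a counterpart of the thin-film entropy of Bernis and Friedman \cite{BF}. We estimate the remainders by the dissipation, with constants independent of the gap and of time, and obtain a strictly negative drift near contact.

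The second is a Foias-Prodi estimate. An energy estimate for the difference of two solutions on different domains produces terms that are usually controlled by additional regularity, cf.\ \cite{SSr}. Our noise need not respect the no-slip condition, and we have no such regularity. We instead apply a resolvent of the Stokes-beam operator to the difference of the momenta, and correct the difference of the heights so that the elastic terms still cancel. Estimating differences one derivative below the energy level is a known device for uniqueness, see, e.g., \cite{LTX}. Our feedback is of the nudging type of \cite{AOT}.

The third is a generalized coupling in the sense of \cite{Hai,GMR,BKS}. Our contraction rate involves high powers of the inverse gap, for which we have no exponential moments. We therefore couple on time blocks whose length grows with the time horizon.

Section~\ref{sec:prelim} sets up the variational formulation. The Lyapunov function is constructed in Section~\ref{sec:lyap}, and two solutions are compared in Section~\ref{sec:diff}. These estimates give the Markov semigroup and an invariant measure in Section~\ref{sec:wp}. Section~\ref{sec:mixing} contains the precise main theorem and its proof. Section~\ref{sec:further} treats near-contact states and the limits of the result.

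\section{Preliminaries}\label{sec:prelim}

In this section, we transfer the problem to a fixed strip by means of stream functions and collect estimates for the resulting forms.

Constants $C$, $c$, $C_0,\dots$ depend only on $L$, $\nu$, $\gamma$, and so does $\eps_0\in(0,1)$, which is decreased finitely many times. Constants $\hC$ may also depend on $\alpha$ and on the noise. No constant depends on the Galerkin level introduced below. We write $\|\cdot\|_p$ for Lebesgue norms, $(\cdot,\cdot)$ for the product in $\rL^2(\T)$, primes for derivatives of functions on $\T$, and a dot for time derivatives.

A {\em height} is a positive function $h\in\rH^2(\T)$ with mean value one. It is called {\em moderate} if $\|h''\|_2\le\rho_0\coloneqq\frac12L^{-3/2}$, in which case $\frac12\le h\le\frac32$. We put
\[
G(h)\coloneqq1+\|h''\|_2+\|1/h\|_\infty .
\]
The notation $a\lesssim b$ means $a\le CG^{k_0}b$ for an absolute exponent $k_0$, where $G$ is the maximum of $G(h)$ over the heights involved. For moderate heights it just means $a\le Cb$.

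Let $Q=\T\times(0,1)$ and $\chi(z)=3z^2-2z^3$. We use the Hilbert sums
\[
H=\{q(x)\chi(z)+\Phi^0:q\in\rH^1(\T),\ \Phi^0\in\rH_0^1(Q)\},\qquad
V=\{q(x)\chi(z)+\Phi^0:q\in\rH^3(\T),\ \Phi^0\in\rH_0^2(Q)\},
\]
with norms $|\cdot|$ and $\|\cdot\|$, and we write $[\Phi]=|\Phi|^{1/2}\|\Phi\|^{1/2}$. With $\nabla^\perp=(\del_y,-\del_x)$, define
\[
\sU_h\Phi\coloneqq\nabla^\perp\bigl(\Phi(x,y/h(x))\bigr),\qquad \sT\Phi\coloneqq-q'.
\]
For $\Phi\in V$, the field $\sU_h\Phi\in\rH^1(\cF_h)^2$ is solenoidal, vanishes at the bottom, and equals $(\sT\Phi)\mre_2$ at the top. Every pair of fluid and beam velocities in $\rH^1\times\rH^2$ with these properties arises in this way, and $H$ is the corresponding space of finite energy. For $\eta$ with mean zero, let $\sR\eta=-(\del_x^{-1}\eta)\chi$, where the primitive has mean zero. Then $\sT\sR\eta=\eta$, $|\sR\eta|\le C\|\eta\|_2$, and $\|\sR\eta\|\le C\|\eta''\|_2$.

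The embedding $V\subset H$ is compact and dense. For $n\in\N$, let $V_n$ be spanned by the eigenvectors of the form $\|\cdot\|^2$ on $H$ with eigenvalues at most $n^2$, let $\Pi_n$ be the orthogonal projection onto $V_n$, and put $V_\infty=V$. Then
\begin{equation}\label{eq:spectral}
\|\Phi\|\le n|\Phi|\quad(\Phi\in V_n),\qquad|\Phi-\Pi_n\Phi|\le n^{-1}\|\Phi\|\quad(\Phi\in V).
\end{equation}
Moreover, $V_n$ is invariant under translations in $x$. It is the sum of a subspace of $\rH^2_0(Q)$ and of $\{q\chi:q\in\cT_n\}$, where $\cT_n$ consists of all trigonometric polynomials up to some degree.

Writing $u=\sU_h\Psi$, $v=\sT\Psi$, $\tilde u=\sU_h\tilde\Psi$, and $w=\sU_h\Phi$, we set
\begin{align*}
m_h(\Psi,\Phi)&=\int_{\cF_h}u\cdot w+(v,\sT\Phi),&
a_h(\Psi,\Phi)&=\nu\int_{\cF_h}\nabla u:\nabla w+\gamma(v'',(\sT\Phi)''),\\
\ell_h^j(\Phi)&=\int_{\cF_h}f_j\cdot w+(g_j,\sT\Phi),&
b_h(\Psi,\tilde\Psi,\Phi)&=\int_{\cF_h}\tilde u\cdot\Bigl((u\cdot\nabla)w-\nabla^\perp\bigl(\tfrac yh\,v\,w_1\bigr)\Bigr),
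\end{align*}
and $\langle\cB\eta,\Phi\rangle=(\eta'',(\sT\Phi)'')$. We abbreviate $m_h(\Phi)=m_h(\Phi,\Phi)$ and $a_h(\Phi)=a_h(\Phi,\Phi)$, and denote the associated operators by $M_h\colon H\to H^*$ and $A_h\colon V\to V^*$. Since $|\cF_h|=L$,
\begin{equation}\label{eq:ell}
\ell_h^j(\Phi)^2\le C\bigl(\|f_j\|_\infty^2+\|g_j\|_2^2\bigr)m_h(\Phi).
\end{equation}

Suppose that $\dot h=v$ and that $\Phi$ does not depend on time. Then $\del_tw=-\nabla^\perp(\frac yhvw_1)$, so that
\begin{equation}\label{eq:b}
b_h(\Psi,\Psi,\Phi)=\int_{\cF_h}u\cdot\bigl(\del_tw+(u\cdot\nabla)w\bigr),\qquad\langle\dot M_h\Psi,\Psi\rangle=2b_h(\Psi,\Psi,\Psi),
\end{equation}
the latter by the transport theorem. Also, $\int_{\cF_h}\nabla u^\top:\nabla w=0$, because $u$ and $w$ are solenoidal and $u_1$, $w_1$ vanish on the boundary. Testing \eqref{eq:FSI} with $(w,\sT\Phi)$ therefore leads to the usual pressure-free weak formulation, which reads as follows.

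\begin{defn}\label{def:sol}
The state space $\cX$ consists of the pairs $X=(h,\Psi)$ of a height $h\in\rH^3(\T)$ and $\Psi\in H$. A {\em solution} of \eqref{eq:FSI} is an adapted process $X_t=(h(t),\Psi(t))$ in $\cX$ such that almost surely, for all $T>0$,
\[
h\in\rL^\infty(0,T;\rH^3(\T))\cap\rH^1(0,T;\rH^2(\T)),\qquad\Psi\in\rC_{\mathrm{weak}}([0,T];H)\cap\rL^2(0,T;V),
\]
and, for all $\Phi\in V$,
\begin{equation}\label{eq:weak}
\dot h=\sT\Psi,\qquad
\rd\, m_h(\Psi,\Phi)+\bigl(a_h(\Psi,\Phi)+\alpha\langle\cB h,\Phi\rangle-b_h(\Psi,\Psi,\Phi)\bigr)\srd t=\sum_j\ell_h^j(\Phi)\srd\beta_j .
\end{equation}
\end{defn}

The {\em Galerkin system} of level $n$ is \eqref{eq:weak} for $\Phi\in V_n$, posed in $\cX_n=\{(h,\Psi)\in\cX:h\in\cT_n,\ \Psi\in V_n\}$. By the next lemma, it is a stochastic differential equation with locally Lipschitz coefficients.

\begin{lem}\label{lem:forms}
The maps $h\mapsto M_h$ and $h\mapsto A_h$ are smooth with respect to the $\rH^2$-norm. For heights $h$ and $\oh=h+\eta$,
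\begin{gather*}
|\Phi|^2\lesssim m_h(\Phi)\lesssim|\Phi|^2,\qquad\|\Phi\|^2\lesssim a_h(\Phi)\lesssim\|\Phi\|^2,\\
\|M_{\oh}-M_h\|_{H\to H^*}+\|A_{\oh}-A_h\|_{V\to V^*}\lesssim\|\eta''\|_2,\qquad\textstyle\sum_j\|\ell^j_{\oh}-\ell^j_h\|_{H^*}^2\lesssim B\|\eta''\|_2^2,\\
|b_h(\Psi,\tilde\Psi,\Phi)|\lesssim[\Psi][\tilde\Psi]\|\Phi\|,\qquad|(b_{\oh}-b_h)(\Psi,\tilde\Psi,\Phi)|\lesssim\|\eta''\|_2[\Psi][\tilde\Psi]\|\Phi\|.
\end{gather*}
\end{lem}

\begin{proof}
In the coordinates $(x,z)=(x,y/h)$, the gradient becomes $(\del_x-zh^{-1}h'\del_z,\,h^{-1}\del_z)$, and
\[
w=(h^{-1}\Phi_z,\,-\Phi_x+zh^{-1}h'\Phi_z),\qquad\Phi_z=hw_1,\qquad\Phi_x=zh'w_1-w_2 .
\]
Apart from $f_j(x,hz)$, which is Lipschitz in $h$, all coefficients are polynomials in $z$, $h$, $1/h$, $h'$, $h''$. The function $h''$ enters $\nabla w$ and $\nabla^2\Phi$ only through $h''w_1$. Since $\rH^1(Q)\subset\rL^\infty_x\rL^2_z$, we have $\|h''w_1\|_2\le C\|h''\|_2\|w_1\|_{\rH^1(Q)}$. Together with Poincar\'e's inequality on $Q$, this gives the assertions on $m_h$, $a_h$, and $\ell_h^j$. For the first term of $b_h$ we use Ladyzhenskaya's inequality $\|u\|_4\lesssim[\Psi]$. The second term is $\lesssim|\tilde\Psi|\,\|v\|_{\rH^1}\|\Phi\|$ by the same embedding, and $\|v\|_{\rH^1}\le C[\Psi]$. Differences of coefficients contribute the factor $\|\eta''\|_2$.
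\end{proof}

We also need a bound for $b_h$ in which one argument is measured only in $H$. It rests on tangential regularity of the test function.

\begin{lem}\label{lem:tangential}
Let $n\le\infty$, let $h\in\rH^3(\T)$ be a height, and let $W\in V_n$ satisfy $|a_h(W,\Xi)|\le\rho|\Xi|$ for all $\Xi\in V_n\cap\rH^2_0(Q)$. Then, for $Z,\Psi\in V$,
\[
|b_h(Z,\Psi,W)|+|b_h(\Psi,Z,W)|\lesssim|Z|\Bigl(\bigl(\|\Psi\|+[\Psi]\|h'''\|_2^{1/2}\bigr)\|W\|+[\Psi]\,\rho^{1/2}\|W\|^{1/2}\Bigr).
\]
\end{lem}

\begin{proof}
Let the subscript $s$ denote translation by $s$ in $x$. For $\Xi\in V_n\cap\rH_0^2(Q)$, Lemma~\ref{lem:forms} gives
\[
|a_h(W_s-W,\Xi)|=|(a_h-a_{h_s})(W_s,\Xi)+a_h(W,\Xi_{-s}-\Xi)|\lesssim|s|\bigl(\|h'''\|_2\|W\|+\rho\bigr)\|\Xi\|.
\]
Write $W=q\chi+W^0$. As $\sT\Xi=0$, we have $|a_h((q_s-q)\chi,\Xi)|\lesssim\|q_s-q\|_{\rH^2}\|\Xi\|\lesssim|s|\|W\|\|\Xi\|$. The choice $\Xi=W^0_s-W^0$ yields $\|\del_xW\|_{\rH^2(Q)}\lesssim\rho+(1+\|h'''\|_2)\|W\|$. We apply Agmon's inequality in $x$ to $\nabla^2W$ and to $h''$, and find for $w=\sU_hW$ that
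\[
\|\nabla w\|_{\rL^\infty_x\rL^2_z}\lesssim\bigl(1+\|h'''\|_2^{1/2}\bigr)\|W\|+\rho^{1/2}\|W\|^{1/2}.
\]
Agmon's inequality in $z$ gives $\|\sU_h\Psi\|_{\rL^2_x\rL^\infty_z}\lesssim[\Psi]$, and this bounds the convective terms. The second term of $b_h(\Psi,Z,W)$ is $\lesssim|Z|\|\Psi\|\|W\|$ by the preceding proof. Since $w_1$ vanishes on the boundary, the second term of $b_h(Z,\Psi,W)$ equals $-\int_{\cF_h}\frac yh(\sT Z)w_1\curl\sU_h\Psi$. It obeys the same bound because $\|w_1\|_{\rL^\infty_x\rL^2_z}\lesssim\|W\|$.
\end{proof}

Finally, the number $\Lambda$ in \eqref{eq:hyp} is
\begin{equation}\label{eq:Lambda}
\Lambda\coloneqq\inf\Bigl\{\frac{a_h(\Phi)}{m_h(\Phi)}:h\text{ moderate},\ \Phi\in V\setminus\{0\},\ \ell_h^j(\Phi)=0\text{ for all }j\Bigr\}\in[c,\infty].
\end{equation}

\begin{lem}\label{lem:nondeg}
\begin{enumerate}[(a)]
\item There is $\lambda>0$, depending on $\alpha$ and the noise, such that all moderate $h$ and all $\Phi\in V$ satisfy $c\min\{\alpha,\Lambda\}|\Phi|^2\le\|\Phi\|^2+\lambda\sum_j\ell_h^j(\Phi)^2$.
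\item Let $(\tilde f_j)$ be a sequence of bounded Lipschitz fields whose span is dense in $\rL^2(\T\times(0,2))^2$. If the span of the noise coefficients contains $(\tilde f_j,0)$ for $j\le N$, then $\Lambda\ge\Lambda_N$, where $\Lambda_N\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails for every $\lambda$, there are moderate $h_i$ and $\Phi_i$ with $|\Phi_i|=1$, $\|\Phi_i\|^2\le c\min\{\alpha,\Lambda\}$, and $\ell^j_{h_i}(\Phi_i)\to0$ for all $j$. Along a subsequence, $h_i\to h$ in $\rC^1$ with $h$ moderate, and $\Phi_i\to\Phi$ strongly in $H$ and weakly in $V$. Then $\ell_h^j(\Phi)=0$ for all $j$. For small $c$ this contradicts \eqref{eq:Lambda}. If (b) fails, the same argument gives $\Phi\ne0$ such that $\sU_h\Phi$, extended by zero, is orthogonal to all $\tilde f_j$. This is impossible.
\end{proof}

\section{A Lyapunov function for the fluid-structure system}\label{sec:lyap}

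In this section, we work with the Galerkin system and denote its generator by $\cL$. For a state $X=(h,\Psi)$ with velocities $u$ and $v$, the kinetic energy, the total energy, and the dissipation are
\[
K=\tfrac12m_h(\Psi),\qquad E=K+\tfrac\alpha2\|h''\|_2^2,\qquad D=a_h(\Psi).
\]
Let $\Pi_n^h$ be the $m_h$-orthogonal projection onto $V_n$, and put $\sigma^j=M_h^{-1}\ell_h^j$ and $\sigma_n^j=\Pi_n^h\sigma^j$. It\^o's formula, \eqref{eq:b}, and \eqref{eq:ell} give
\begin{equation}\label{eq:energy}
\rd E=\Bigl(-D+\frac12\sum_jm_h(\sigma_n^j)\Bigr)\srd t+\sum_j\ell_h^j(\Psi)\srd\beta_j,\qquad\sum_jm_h(\sigma_n^j)\le CB .
\end{equation}
We first record inequalities whose constants do not deteriorate near contact.

\begin{lem}\label{lem:uniform}
For every height $h\in\rH^3(\T)$ and every $\Psi\in V$,
\begin{gather}
\frac{(h')^2}h\le2\|h''\|_\infty,\qquad\Bigl\|\frac{(h')^2}h\Bigr\|_2\le3\|h''\|_2,\qquad\|1/h\|_\infty\le C\bigl(1+\|h''\|_2^2\|1/h\|_1^3\bigr),\label{eq:h}\\
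\|v\|_{\rW^{1,\infty}}^2+K\le CD,\qquad\sup_x\int_0^{h(x)}|u|^2\srd y\le C\|h\|_\infty D.\label{eq:u}
\end{gather}
\end{lem}

\begin{proof}
The first inequality is Glaeser's. It follows from $0\le h(x)+sh'(x)+\frac12s^2\|h''\|_\infty$ for all $s\in\R$. The second follows from $\int(h')^4h^{-2}=3\int(h')^2h^{-1}h''$. For the third, cf.\ \cite{GH,Liu}, note that $h^{-1/4}$ takes the value one and that $\|(h^{-1/4})'\|_1\le\frac14\|(h')^2/h\|_2^{1/2}\|1/h\|_1^{3/4}$.

The bound for $v$ holds because $v$ has mean zero. Extend $\tilde u=u-v\mre_2$ by zero to $\T\times(0,\infty)$. This is an $\rH^1$-function, and $\|\del_x\tilde u\|_2^2\le CD$ since $|\cF_h|=L$. On $\{y<1\}$ we use the vertical Poincar\'e inequality for $u$. For $y>1$, the function $\tilde u(\cdot,y)$ has a zero, and the horizontal one applies. Hence $\|\tilde u\|_2^2\le CD$, and then also $\sup_x\int|\tilde u|^2\srd y\le CD$. This proves \eqref{eq:u}.
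\end{proof}

Following \cite{GH}, we test with $\Phi_h\coloneqq h'\chi$, for which $\sT\Phi_h=-h''$. It is essential that $\Phi_h\in V_n$ whenever $h\in\cT_n$. Set
\[
S\coloneqq6\nu\int_\T\Bigl(\frac1h-1\Bigr)\srd x+\frac\gamma2\|h'''\|_2^2+m_h(\Psi,\Phi_h).
\]
The integral equals $\int(h-1)^2/h$ and is nonnegative.

\begin{prop}\label{prop:distance}
We have $m_h(\Phi_h)\le C(1+E/\alpha)\|h''\|_2^2$, and there is $C_1$ such that
\[
|m_h(\Psi,\Phi_h)|\le C_1\bigl(E+E^2/\alpha\bigr),\qquad\cL S\le-\tfrac\alpha2\|h'''\|_2^2+C_1(1+2E/\alpha)D .
\]
The martingale part of $\rd S$ is $\sum_j\ell_h^j(\Phi_h)\srd\beta_j$.
\end{prop}

\begin{proof}
Put $\varrho=1+\|h''\|_2$, so that $\|h\|_{\rW^{1,\infty}}\le C\varrho$ and $\varrho^2\le2(1+2E/\alpha)$. Let $\psi$ and $\phi=h'\chi(y/h)$ be the stream functions of $u$ and $w=\sU_h\Phi_h$ in $\cF_h$. Differentiation gives
\begin{equation}\label{eq:phi}
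\begin{aligned}
|w_1|&\le C\frac{|h'|}h,&|w_2|&\le C\Bigl(|h''|+\frac{(h')^2}h\Bigr),\\
|\del_t\phi|&\le C\Bigl(|v'|+\frac{|vh'|}h\Bigr),\qquad&|\phi_{xx}|&\le C\Bigl(|h'''|+\frac{|h'|}h\Bigl(|h''|+\frac{(h')^2}h\Bigr)\Bigr).
\end{aligned}
\end{equation}
We have $\int(h')^2/h\le C\|h''\|_2^2$. This is clear for moderate $h$, and otherwise it follows from \eqref{eq:h} and $\|h''\|_2>\rho_0$. Integrating the squares of \eqref{eq:phi} over $\cF_h$, and using Lemma~\ref{lem:uniform} and $\|h''\|_\infty\le C\|h'''\|_2$, we get
\begin{equation}\label{eq:phi2}
m_h(\Phi_h)\le C\varrho\|h''\|_2^2,\qquad\|\del_t\phi\|_2^2\le C\varrho D,\qquad\|\phi_{xx}\|_2^2\le C\varrho\|h'''\|_2^2 .
\end{equation}
The first two assertions follow, since $|m_h(\Psi,\Phi_h)|\le K+\frac12m_h(\Phi_h)$ and $\alpha\ge1$.

Next, we compute $a_h(\Psi,\Phi_h)$. Let $q=\int_0^h\psi_y\srd y$, so that $\dot h=-q'$. Since $\psi_y=u_1$ vanishes on the boundary and $\chi'''=-12$,
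\[
\int_{\cF_h}\psi_{yy}\phi_{yy}=-\int_{\cF_h}\psi_y\phi_{yyy}=12\int_\T\frac{qh'}{h^3}=6\frac{\rd}{\rd t}\int_\T\frac1h,\qquad\int_{\cF_h}\psi_{xy}\phi_{xy}=\int_{\cF_h}\psi_{yy}\phi_{xx}.
\]
The damping term equals $\frac\gamma2\frac\rd{\rd t}\|h'''\|_2^2$, and $\langle\cB h,\Phi_h\rangle=\|h'''\|_2^2$. Hence \eqref{eq:weak} and the product rule give the stated martingale part and
\[
\cL S+\alpha\|h'''\|_2^2=\|v'\|_2^2-\nu\int_{\cF_h}(2\psi_{yy}+\psi_{xx})\phi_{xx}+\int_{\cF_h}u\cdot\nabla^\perp\del_t\phi+\int_{\cF_h}u\cdot(u\cdot\nabla)w .
\]
By \eqref{eq:phi2}, the first two terms on the right are at most $\frac12\|h'''\|_2^2+C\varrho D$. The third equals $\int_{\cF_h}\del_t\phi\curl u+\int_\T vv'h'$ and is at most $C\varrho D$. The fourth equals $-\int_{\cF_h}w\cdot(u\cdot\nabla)u-\int_\T v^2h''$, and the boundary integral is bounded by $C\varrho D$. On each vertical segment, $\|u\|_{\rL^2_y}\le h\|\del_yu\|_{\rL^2_y}$. Thus the contribution of $w_1$ is at most $C\|h'\|_\infty D$. By Lemma~\ref{lem:uniform}, the contribution of $w_2$ is at most
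\[
C\bigl\||h''|+(h')^2/h\bigr\|_2\,\sup_x\|u\|_{\rL^2_y}\,\|\nabla u\|_2\le C\varrho^{3/2}D .\qedhere
\]
\end{proof}

With $C_2=4C_1+1$, we now define
\[
\cV\coloneqq S+C_2\bigl(E+E^2/\alpha\bigr),\qquad\cD\coloneqq(1+E/\alpha)D+\alpha\|h'''\|_2^2,\qquad\cW\coloneqq\exp\bigl((1+\cV)^{1/3}\bigr).
\]
The functions $\cV$ and $\cW$ are finite on all of $\cX$, and we put $\cD=\infty$ if $\Psi\notin V$. The preceding estimates show that
\begin{equation}\label{eq:coercive}
\cV\ge6\nu\bigl(\|1/h\|_1-L\bigr)+\tfrac\gamma2\|h'''\|_2^2+E+E^2/\alpha,\qquad G(h)\le C(1+\cV)^4,\qquad\cD\ge c\min\{\cV,\alpha\}.
\end{equation}
To see the last inequality, note that $E\le C\cD$, and let $R_1\coloneqq\alpha\min\{1,\rho_0^2/2\}$. If $E>R_1$, then $\cD\ge c\alpha$. If $E\le R_1$, then $h$ is moderate and $\cV\le C(\|h'''\|_2^2+E)\le C\cD$.

\begin{prop}\label{prop:lyap}
\begin{enumerate}[(a)]
\item Galerkin solutions are global, and for $T,R>0$,
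\[
\bP\Bigl(\sup_{t\le T}\cV(X_t)+\int_0^T\cD(X_t)\srd t>R\Bigr)\le\hC\mre^{\hC T}\,\frac{1+\cV(X_0)}R .
\]
\item If $B\le\eps_0\alpha$, then $\cL\cV\le-\frac14\cD+CB$ and $\cL\cW\le-c\,\cW^{1/2}\cD+\hC$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:ell}, $\cL(E+E^2/\alpha)\le-(1+2E/\alpha)D+CB(1+E/\alpha)$. Thus
\[
\cL\cV\le-\tfrac12\cD+CB(1+E/\alpha).
\]
Consequently, $\mre^{-\hC t}(1+\cV(X_t))+\frac12\int_0^t\mre^{-\hC s}\cD(X_s)\srd s$ is a nonnegative local supermartingale. The sublevel sets of $\cV$ in $\cX_n$ are compact, so the maximal inequality gives (a). The first part of (b) follows from $E\le C\cD$.

The quadratic variation of $\cV$ has a density $\cQ\le CB\bigl(m_h(\Phi_h)+(1+E/\alpha)^2K\bigr)$. Hence
\begin{equation}\label{eq:Q}
\cQ\le CB(1+E/\alpha)\cD,\qquad\cQ\le CB(1+E/\alpha)^2E .
\end{equation}
Write $\cW=F(\cV)$. Then $F''\le(1+\cV)^{-2/3}F'$, so
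\[
\cL\cW\le F'(\cV)\bigl(-\tfrac14\cD+CB+(1+\cV)^{-2/3}\cQ\bigr).
\]
We have $E/\alpha\le\cV^{1/2}$, and $\cD\ge c\alpha$ if $\cV\ge\alpha$. So the last two terms add up to at most $\frac18\cD$ when $\cV\ge\hC$. They are bounded when $\cV\le\hC$. As $F'\ge cF^{1/2}$, the proof is complete.
\end{proof}

The rate at which two solutions separate will be bounded by
\begin{equation}\label{eq:Gamma}
\Gamma\coloneqq\bigl(1+\cV+\alpha^{-l}\cV^{2l}\bigr)\cD,
\end{equation}
where $l\in\N$ is an absolute number that is fixed in Section~\ref{sec:mixing}. The point of the next lemma is that the time average of $\Gamma$ is bounded independently of $\alpha$.

\begin{lem}\label{lem:tail}
Let $B+B^2\le\eps_0\alpha$. There are $C_3$ and an absolute $\delta\in(0,1)$ with the following property. If $r\ge\hC$ and $\cV(X_0)\le r^\delta$, then, with probability at least $1-\hC\exp(-r^\delta)$,
\begin{equation}\label{eq:good}
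\cV(X_t)\le r+t\quad\text{and}\quad\int_0^t\Gamma(X_s)\srd s\le r+C_3(B+B^2)t\qquad\text{for all }t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
For $1\le i\le2l$, we have
\[
\tfrac1{i+1}\cL\cV^{i+1}\le-\tfrac14\cV^i\cD+CB\cV^i+\tfrac i2\cV^{i-1}\cQ .
\]
Let $R$ be a large constant, and let $\eps_0\le1/R$. If $\cV\ge RB$, then $\cD\ge cRB$ and $B(1+E/\alpha)\le2\cV/R$. By \eqref{eq:Q}, the last two terms are then at most $CR^{-1}\cV^i\cD\le\frac18\cV^i\cD$. If $\cV\le RB$, then $E\le\alpha$, and they are at most $CB^{i+1}$. Since $\alpha^{-l}B^{2l+1}\le B$, the function $\cU=16(\cV+\cV^2+\alpha^{-l}\cV^{2l+1})$ satisfies $\cL\,\cU\le-2\Gamma+C(B+B^2)$. Therefore
\begin{equation}\label{eq:U}
\int_0^t\Gamma\srd s\le\cU(X_0)+C(B+B^2)t+\Bigl(\cM_t-\int_0^t\Gamma\srd s\Bigr),
\end{equation}
where $\cM$ is a local martingale with $\rd\langle\cM\rangle\le\hC(1+\cV)^{4l+1}\Gamma\srd t$.

Put $\theta=1/(16l+4)$ and $\delta=\theta/4$, and let $T\ge r$. Proposition~\ref{prop:lyap}(b) implies
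\begin{equation}\label{eq:supW}
\bP\bigl(\sup\nolimits_{t\le T}\cW(X_t)>s\bigr)\le\bigl(\cW(X_0)+\hC T\bigr)/s\qquad(s>0).
\end{equation}
So $\cV\le T^\theta$ on $[0,T]$, except with probability $\hC\exp(-T^\delta)$. We stop when $\cV$ exceeds $T^\theta$ and apply the exponential martingale inequality. It shows that the bracket in \eqref{eq:U} stays below $T^{1/2}$ up to that time, except with probability $\exp(-T^{1/4}/\hC)$. Now sum over $T=2^ir$, $i\ge0$. Outside an event of probability $\hC\exp(-r^\delta)$, and for all $t$, we obtain $\cV(X_t)\le(r+2t)^\theta$, and the bracket is at most $(r+2t)^{1/2}$. As $\cU(X_0)\le r/2$ for large $r$, this gives \eqref{eq:good}.
\end{proof}

\section{A Foias-Prodi estimate for solutions on different domains}\label{sec:diff}

Fix $n\le\infty$, where $n=\infty$ refers to Definition~\ref{def:sol}. Let $X=(h,\Psi)$ be a solution of level $n$. Let $\oX=(\oh,\oPsi)$ solve the same system with $\rd\beta_j$ replaced by $\rd\beta_j+\xi_j\srd t$, for a control $\xi$ chosen below. We drop the subscript $h$ from $m_h$, $a_h$, $M_h$, $A_h$, and regard all functionals as elements of $V_n^*$. Put
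\[
\mu\coloneqq(1+16/\gamma)\alpha,\qquad\cA\coloneqq\mu M+A\colon V_n\to V_n^* .
\]
Given $\kappa\ge0$, we define
\begin{gather*}
\eta=\oh-h,\qquad p=M_{\oh}\oPsi-M\Psi+\kappa M\sR\eta,\qquad\Phi=\mu\cA^{-1}p,\\
\zeta=\eta+\mu^{-1}\sT\Phi,\qquad Y=\alpha\cA^{-1}\cB\zeta,\qquad W=\Phi+Y .
\end{gather*}
Thus $\Phi$ is a smoothed difference of the velocities, and $\zeta$ is the corrected difference of the heights. The shift by $\kappa M\sR\eta$ transfers damping from the velocity to the height. We measure the distance of the solutions by
\[
\cN\coloneqq m(\Phi)+\mu^{-1}a(\Phi)+\alpha\|\zeta''\|_2^2+\kappa^2\|\eta\|_2^2 .
\]
The first two terms add up to $\mu\langle p,\cA^{-1}p\rangle$. Hence, for $\kappa\le\alpha$,
\begin{equation}\label{eq:dn}
\cN\lesssim\hC d_n^2\quad\text{and}\quad d_n^2\lesssim\hC\cN,\qquad\text{where }d_n(X,\oX)\coloneqq\|\eta''\|_2+\|M_{\oh}\oPsi-M_h\Psi\|_{V_n^*}.
\end{equation}
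Finally, let $\Upsilon\coloneqq((1+K)\cD)(X)+((1+K)\cD)(\oX)$.

\begin{prop}\label{prop:FP}
There is $\eps_1=\eps_1(L,\nu,\gamma)\in(0,1)$ with the following property. Assume either that $\kappa=0$ and $\xi=0$, or that $0<\kappa\le\eps_1\min\{\alpha,\Lambda\}$ and $\xi_j=-\lambda\ell^j_{\oh}(W)$ with $\lambda$ from Lemma~\ref{lem:nondeg}. Then $\cN$ is an It\^o process whose drift is at most
\[
\Bigl(-\frac\kappa3+CG^{k_0}(\Upsilon+B)\Bigr)\cN .
\]
\end{prop}

\begin{proof}
In the first case we put $\lambda=0$.

{\em Step 1: An identity for the drift.}
Let $\Theta=\oPsi-\Psi+\kappa\sR\eta$, $Z=\Theta-\Phi$, and $\fr=(M_{\oh}-M)\oPsi$. Then $\dot\eta=\sT\Theta-\kappa\eta$ and $p=M\Theta+\fr$. The definition of $\Phi$ gives
\begin{equation}\label{eq:resolvent}
A\Phi=\mu(MZ+\fr),\qquad A\Theta=\cA Z+\mu\fr .
\end{equation}
Subtracting the two equations, we find
\[
\rd p=(-A\Theta-\alpha\cB\eta+F_1+F_2)\srd t+\rd\cM,\qquad\rd\cM=\textstyle\sum_j(\ell^j_{\oh}-\ell^j_h)\srd\beta_j,
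\]
where
\begin{align*}
F_1&=(A-A_{\oh})\oPsi+b_{\oh}(\oPsi,\oPsi,\cdot)-b_h(\Psi,\Psi,\cdot)+\kappa\dot M\sR\eta,\\
F_2&=\kappa A\sR\eta+\kappa M\sR\dot\eta+\textstyle\sum_j\xi_j\ell^j_{\oh}.
\end{align*}
The process $p$ is an It\^o process in the Hilbert space $V_n^*$, and $\cA^{-1}$ is absolutely continuous in time. So the ordinary It\^o formula applies, also for $n=\infty$. Put
\[
F=F_1+F_2-\mu\fr-\mu^{-1}\dot\cA\Phi+\alpha\mu^{-1}\cB\sT\Phi .
\]
From \eqref{eq:resolvent} and $\alpha\cB\eta=\cA Y-\alpha\mu^{-1}\cB\sT\Phi$, we get
\begin{align*}
\rd\Phi&=-\mu(Z+Y)\srd t+\mu\cA^{-1}(F\srd t+\rd\cM),\\
\rd\zeta&=(\sT\Phi-\sT Y-\kappa\eta)\srd t+\sT\cA^{-1}(F\srd t+\rd\cM).
\end{align*}
Up to It\^o corrections, the drifts of $\frac1{2\mu}\langle\cA\Phi,\Phi\rangle$, of $\frac\alpha2\|\zeta''\|_2^2$, and of $\frac12\kappa^2\|\eta\|_2^2$ are thus, respectively,
\begin{gather*}
\tfrac1{2\mu}\langle\dot\cA\Phi,\Phi\rangle-\langle\cA\Phi,Z\rangle-\langle\cA\Phi,Y\rangle+\langle F,\Phi\rangle,\\
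\langle\cA Y,\Phi\rangle-\langle\cA Y,Y\rangle-\kappa\alpha(\zeta'',\eta'')+\langle F,Y\rangle,\qquad\text{and}\qquad\kappa^2(\eta,\sT\Theta)-\kappa^3\|\eta\|_2^2 .
\end{gather*}
The elastic terms $\langle\cA\Phi,Y\rangle$ cancel. Testing the first equation in \eqref{eq:resolvent} with $Z$ and with $\Phi$ shows that $\langle\cA\Phi,Z\rangle=a(\Phi)+\mu m(Z)+\mu\langle\fr,Z-\Phi\rangle$. Consequently, the drift of $\frac12\cN$ equals
\begin{equation}\label{eq:drift}
-\cE+\alpha\mu^{-1}\langle\cB\sT\Phi,W\rangle+I_0+I_1+J,
\end{equation}
where $I_0$ is the It\^o correction and
\begin{align*}
\cE&=a(\Phi)+a(Y)+\mu m(Z)+\mu m(Y)+\kappa\alpha\|\eta''\|_2^2+\kappa^3\|\eta\|_2^2+\lambda\textstyle\sum_j\ell^j_{\oh}(W)^2,\\
I_1&=-\mu\langle\fr,Z+Y\rangle-\mu^{-1}\langle\dot\cA\Phi,\tfrac12\Phi+Y\rangle+\langle F_1,W\rangle,\\
J&=\kappa a(\sR\eta,W)-\kappa\alpha\mu^{-1}\langle\cB\eta,\Phi\rangle+\kappa m(\sR\dot\eta,W)+\kappa^2(\eta,\sT\Theta).
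\end{align*}

{\em Step 2: Elementary bounds.}
The choice of $\mu$ gives $\alpha\|(\sT\Xi)''\|_2^2\le\frac\mu{16}a(\Xi)$ for all $\Xi\in V$. Hence the second term in \eqref{eq:drift} is at most $\frac18\cE$, and $\alpha\|\eta''\|_2^2\le2\cN$. Likewise, $\langle\cA Y,Y\rangle=\alpha(\zeta'',(\sT Y)'')$ implies $\langle\cA Y,Y\rangle\le\mu\cN$. With Lemma~\ref{lem:forms} and $1\le\alpha\le\mu\le C\alpha$, we obtain
\begin{equation}\label{eq:list}
\begin{gathered}
|\Phi|^2+|Y|^2\lesssim\cN,\qquad\|\Phi\|^2+\|Y\|^2\lesssim\min\{\cE,\mu\cN\},\qquad\mu\bigl(|Z|^2+|Y|^2\bigr)\lesssim\cE,\\
\|\Psi\|^2+\|\oPsi\|^2+[\Psi]^4+[\oPsi]^4+\|h'''\|_2^2\lesssim\Upsilon,\qquad\mu\|\fr\|_{H^*}^2\lesssim\Upsilon\cN .
\end{gathered}
\end{equation}
For $\Xi_j=\cA^{-1}(\ell^j_{\oh}-\ell^j_h)$ we have $\mu\langle\cA\Xi_j,\Xi_j\rangle\lesssim\|\ell^j_{\oh}-\ell^j_h\|_{H^*}^2$. Therefore $I_0\le\sum_j\mu\langle\cA\Xi_j,\Xi_j\rangle\lesssim B\cN$.

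Call a term {\em absorbable} if it is $\lesssim$ a finite sum of terms $(\Upsilon\cN)^\theta\cE^{1-\theta}$ with $\theta\in\{\frac14,\frac12,1\}$. By Young's inequality, such a term is at most $\frac14\cE+CG^{k_0}\Upsilon\cN$, with a larger $k_0$.

{\em Step 3: The term $I_1$ is absorbable.}
The operator norms of $\dot M$ and $\dot A$ are $\lesssim\|\Psi\|$. By \eqref{eq:list}, the first two terms of $I_1$ are therefore $\lesssim(\Upsilon\cN)^{1/2}\cE^{1/2}$. Next, the functionals $(A-A_{\oh})\oPsi$, $(b_{\oh}-b_h)(\oPsi,\oPsi,\cdot)$, and $\kappa\dot M\sR\eta$ have $V^*$-norms $\lesssim(\Upsilon\cN)^{1/2}$, so their values at $W$ obey the same bound. What remains is
\[
b_h(\oPsi-\Psi,\oPsi,W)+b_h(\Psi,\oPsi-\Psi,W),\qquad\oPsi-\Psi=\Phi-\kappa\sR\eta+Z .
\]
Since $\kappa\le\alpha$, we have $[\Phi]^4+[\kappa\sR\eta]^4\lesssim\cN\cE$. By Lemma~\ref{lem:forms}, the contributions of $\Phi$ and $\kappa\sR\eta$ are $\lesssim(\Upsilon\cN)^{1/4}\cE^{3/4}$. For that of $Z$, let $\Xi\in V_n\cap\rH_0^2(Q)$. Then $\langle\cB\zeta,\Xi\rangle=0$, and \eqref{eq:resolvent} gives $a(W,\Xi)=\mu m(Z-Y,\Xi)+\mu\langle\fr,\Xi\rangle$. So Lemma~\ref{lem:tangential} applies with $\rho^2\lesssim\mu(\cE+\Upsilon\cN)$. We insert $|Z|^2\lesssim\cE/\mu$ and $\|W\|^2\lesssim\mu\cN$. The powers of $\mu$ cancel, and the contribution of $Z$ is
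\[
\lesssim\cE^{1/2}\bigl((\Upsilon\cN)^{1/2}+(\Upsilon\cN)^{1/4}(\cE+\Upsilon\cN)^{1/4}\bigr).
\]
If $\kappa=0$, then $J=0$, and the proof is finished.

{\em Step 4: The term $J$ and the decay rate.}
For $\kappa>0$,
\begin{equation}\label{eq:J}
|J|\lesssim\kappa\|\eta''\|_2\bigl(\|\Phi\|+\|Y\|\bigr)+\kappa\bigl(|\Phi|+|Y|+|Z|\bigr)\bigl(|\Phi|+|Y|+\kappa\|\eta\|_2\bigr).
\end{equation}
Suppose first that $h$ and $\oh$ are moderate. Lemma~\ref{lem:nondeg}(a), applied to $W$, and \eqref{eq:list} give $\kappa(|\Phi|^2+|Y|^2+|Z|^2)\le C\eps_1\cE$. Moreover, $\kappa^2\|\eta''\|_2^2\le\eps_1\cE$. For small $\eps_1$ we conclude that $|J|\le C\eps_1^{1/2}\cE\le\frac18\cE$, and
\[
\kappa\cN\le C\eps_1\cE+2\kappa\alpha\|\eta''\|_2^2+\kappa^3\|\eta\|_2^2\le3\cE .
\]
Suppose next that one of the heights is not moderate. Then $\kappa\le\alpha\le C\Upsilon$. By \eqref{eq:J} and \eqref{eq:list}, $|J|\lesssim(\kappa\cN)^{1/2}\cE^{1/2}+\kappa\cN$, so $J$ is absorbable.

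In both cases \eqref{eq:drift} is at most $-\frac12\cE+CG^{k_0}(\Upsilon+B)\cN$, and $\frac\kappa3\cN\le\cE+C\Upsilon\cN$. This proves the proposition.
\end{proof}

\section{The Markov semigroup and existence of invariant measures}\label{sec:wp}

We now pass to the limit $n\to\infty$. We use two metrics on $\cX$, namely $d_\infty$ from \eqref{eq:dn} and the energy distance
\[
\dist(X,\oX)\coloneqq\|\oh-h\|_{\rH^2}+|\oPsi-\Psi| .
\]
On a sublevel set of $\cV$, convergence in $d_\infty$ means strong convergence of $h$ in $\rH^2$ and weak convergence of $\Psi$ in $H$. The term $m_h(\Psi,\Phi_h)$ is continuous for this convergence. So $\cV$ is lower semicontinuous, and by \eqref{eq:coercive} its sublevel sets are $d_\infty$-compact. The two metrics have the same Borel sets.

\begin{thm}\label{thm:wp}
\begin{enumerate}[(a)]
\item For every $X_0\in\cX$, system \eqref{eq:FSI} has a pathwise unique global solution. The solutions define a Markov semigroup $P_t$ on $\cX$, and $P_tE\le E+CBt$.
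\item Let $B\le\eps_0\alpha$. Then
\begin{equation}\label{eq:PW}
P_t\cW+c\int_0^tP_s(\cW^{1/2}\cD)\srd s\le\cW+\hC t,
\end{equation}
and almost surely $\min h(t)\ge c(\log t)^{-12}$ for all large $t$. There is an invariant probability measure $\fm$ with $\int\cW^{1/2}\srd\fm<\infty$. In particular, $\fm(\min h<\eps)\le\hC\exp(-c\,\eps^{-1/12})$.
\end{enumerate}
\end{thm}

\begin{proof}
{\em Uniqueness.} For two solutions, $G^{k_0}(\Upsilon+B)$ is locally integrable in time. By Proposition~\ref{prop:FP} with $\kappa=0$,
\begin{equation}\label{eq:super}
\cN_t\exp\Bigl(-C\int_0^tG^{k_0}(\Upsilon+B)\srd s\Bigr)
\end{equation}
is a nonnegative local supermartingale. It vanishes identically if the initial states agree.

{\em Existence.} Choose $X_0^n\in\cX_n$ with $X^n_0\to X_0$ in $\rH^3\times H$, and let $X^n=(h^n,\Psi^n)$ be the Galerkin solutions. Let $(e_i)$ be the eigenvectors that define the spaces $V_n$. By Proposition~\ref{prop:lyap}(a), the random variables
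\begin{equation}\label{eq:bounds}
\sup_{t\le T}\cV(X_t^n)+\int_0^T\cD(X^n_t)\srd t,\qquad T\in\N,
\end{equation}
are tight. Thus $h^n$ is bounded in probability in $\rL^\infty(0,T;\rH^3)\cap\rH^1(0,T;\rH^2)$, and hence tight in $\rC([0,T];\rH^2)$. For fixed $i$ and large $n$, the process $m_{h^n}(\Psi^n,e_i)$ has a drift that is bounded in probability in $\rL^2(0,T)$, by Lemma~\ref{lem:forms}. Its diffusion coefficients are bounded in probability in $\rL^\infty(0,T;\ell^2)$. So it is tight in $\rC([0,T])$.

Apply Skorokhod's theorem to these processes, the variables \eqref{eq:bounds}, and the Brownian motions. On the new probability space, almost surely along a subsequence, $h^n\to h$ in $\rC([0,T];\rH^2)$ with $h>0$, and $\Psi^n(t)\rightharpoonup\Psi(t)$ in $H$ for every $t$. Moreover, $\Psi^n$ is bounded in $\rL^\infty(0,T;H)\cap\rL^2(0,T;V)$. By \eqref{eq:spectral}, it converges strongly in $\rL^2(0,T;H)$, so $[\Psi^n-\Psi]\to0$ in $\rL^2(0,T)$. Lemma~\ref{lem:forms} now allows us to pass to the limit in the drift in \eqref{eq:weak}. The stochastic integrals converge in probability, because the Brownian motions and the integrands converge uniformly, see \cite[Lemma~2.1]{DGT}. Thus the limit is a solution.

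The same argument applies to pairs of subsequences, whose two limits coincide by uniqueness. By the criterion of Gy\"ongy and Krylov \cite[Lemma~1.1]{GK}, this implies convergence in probability on the original space. So there is a solution $X$ on that space with
\begin{equation}\label{eq:conv}
\sup_{t\le T}d_k(X_t^n,X_t)\to0\quad\text{in probability, for all }k,T\in\N .
\end{equation}

{\em Bounds.} Along an almost surely convergent subsequence, $K$, $E$, $\cV$, and $\cW$ are lower semicontinuous at each time. So are the time integrals of $D$, $\cD$, and $\cW^{1/2}\cD$. Indeed, these are sums of quadratic expressions in $\Psi$ or $h'''$ multiplied by weights $\varpi\ge1$ with $\varpi(X_t)\le\liminf\varpi(X^n_t)$. One replaces $\varpi(X_t^n)$ by $\min\{\varpi(X^n_t),\varpi(X_t)\}$, which converges boundedly, and uses weak lower semicontinuity. By Fatou's lemma, the bound for $P_tE$, Proposition~\ref{prop:lyap}(a), \eqref{eq:supW}, and \eqref{eq:PW} pass from $X^n$ to $X$. Taking $T=2^i$ and $s=4^i$ in \eqref{eq:supW}, the Borel-Cantelli lemma gives $\cV(X_t)\le C(\log t)^3$ for large $t$. The bound for the gap follows from \eqref{eq:coercive}.

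{\em Markov property and invariant measure.} By \eqref{eq:super} and Proposition~\ref{prop:lyap}(a), the map $X_0\mapsto X_t$ is $d_\infty$-continuous in probability on each sublevel set of $\cV$. Hence the transition probabilities are measurable, and pathwise uniqueness gives the Markov property as usual. By \eqref{eq:coercive}, $\cW^{1/2}\le C(1+\cW^{1/2}\cD)$. So \eqref{eq:PW} shows that $\cW^{1/2}$ has bounded integrals with respect to $\fm_T=\frac1T\int_0^TP_t(X_0,\cdot)\srd t$, $T\ge1$. These measures are therefore tight for $d_\infty$. Let $\fm$ be a limit along a sequence $T\to\infty$. If $\varphi$ is bounded and $d_\infty$-continuous, then $P_t\varphi$ is bounded and continuous on each of the compact sublevel sets, whose complements have uniformly small mass. Thus $\int P_t\varphi\srd\fm_T\to\int P_t\varphi\srd\fm$, and $\fm$ is invariant. This weak form of the Krylov-Bogolyubov argument is due to Maslowski and Seidler \cite{MS}. The moment bound follows by lower semicontinuity, and the tail bound from \eqref{eq:coercive}.
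\end{proof}

\section{Unique ergodicity and mixing}\label{sec:mixing}

We can now state the main result precisely.

\begin{thm}\label{thm:mixing}
There are $\eps_0=\eps_0(L,\nu,\gamma)>0$ and an absolute $\delta_0>0$ with the following property. If $\alpha\ge1$ and $B+B^2\le\eps_0\min\{\alpha,\Lambda\}$, then $P_t$ has exactly one invariant probability measure $\fm$ on $\cX$. For every $X_0\in\cX$, every $t\ge0$, and every $\varphi\colon\cX\to[-1,1]$ that is $1$-Lipschitz with respect to $\dist$,
\[
\Bigl|\E\varphi(X_t)-\int_\cX\varphi\srd\fm\Bigr|\le\hC\,\cW(X_0)^{1/2}\exp(-t^{\delta_0}).
\]
\end{thm}

We assume \eqref{eq:hyp} throughout this section. The couplings are constructed for the Galerkin systems, whose semigroups we denote by $P_t^n$.

\subsection{Coupling of nearby states}
Let $k_0\in\N$ be the exponent in Proposition~\ref{prop:FP}, and choose $l=4k_0+1$ in \eqref{eq:Gamma}. If $h$ is not moderate, then $\cV\ge c\alpha$ and $B\le\alpha\le C\cD$. In that case \eqref{eq:coercive} gives $G(h)^{k_0}(1+K)\le C\cV^l\le C\alpha^{-l}\cV^{2l}$. Hence there is $C_4$ such that the factor in Proposition~\ref{prop:FP} satisfies
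\begin{equation}\label{eq:rate}
CG^{k_0}(\Upsilon+B)\le C_4\bigl(\Gamma(X)+\Gamma(\oX)+B\bigr)\qquad\text{whenever }\tfrac12\le G(\oh)/G(h)\le2 .
\end{equation}
We fix
\[
\kappa\coloneqq12C_4(2C_3+1)(B+B^2),\qquad C_5\coloneqq C_4+3 .
\]
For small $\eps_0$, condition \eqref{eq:hyp} ensures that $\kappa\le\eps_1\min\{\alpha,\Lambda\}$.

\begin{prop}\label{prop:coupling}
Let $r\ge\hC$, and let $X_0,\oX_0\in\cX_n$ satisfy $\cV(X_0),\cV(\oX_0)\le r^\delta$ and $d_n(X_0,\oX_0)\le\mre^{-C_5r}$. For every $t\ge0$, there is a coupling $(X',\oX')$ of $P^n_t(X_0,\cdot)$ and $P^n_t(\oX_0,\cdot)$ such that, with probability at least $1-\hC\exp(-r^\delta)$,
\[
d_n(X',\oX')\le\mre^{-2r-\kappa t/10}\qquad\text{and}\qquad\cV(X'),\cV(\oX')\le r+t .
\]
\end{prop}

\begin{proof}
Let $(X,\oX)$ be as in Section~\ref{sec:diff}, with the feedback $\xi_j=-\lambda\ell^j_{\oh}(W)$. This is a finite-dimensional equation with locally Lipschitz coefficients. Let $\tau$ be the first time at which $\int_0^t\|\xi\|_{\ell^2}^2\srd s$ reaches $\mre^{-r}$ or $G(\oh)/G(h)$ leaves $(\frac12,2)$. After $\tau$, we set $\xi=0$. By Girsanov's theorem, $\oX$ solves the uncontrolled system under an equivalent measure, so it is global. By Pinsker's inequality, its law on path space is within total variation distance $\mre^{-r/2}$ of the law of the uncontrolled solution from $\oX_0$. By Lemma~\ref{lem:tail}, both $X$ and $\oX$ therefore satisfy \eqref{eq:good}, except with probability $\hC\exp(-r^\delta)$.

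By Proposition~\ref{prop:FP} and \eqref{eq:rate}, the process
\[
\cN_t\exp\Bigl(\frac{\kappa t}3-C_4\int_0^t\bigl(\Gamma(X_s)+\Gamma(\oX_s)+B\bigr)\srd s\Bigr),
\]
stopped at $\tau$, is a nonnegative supermartingale. It stays below $\mre^r\cN_0$, except with probability $\mre^{-r}$. Outside the exceptional events, the choice of $\kappa$ gives
\[
\cN_t\le\cN_0\exp\bigl((2C_4+1)r-\kappa t/4\bigr)\qquad\text{for }t\le\tau .
\]
Moreover, $G\le C(r+t)^4$ and $\|\xi\|_{\ell^2}^2\lesssim\hC\cN$. Together with \eqref{eq:dn}, this shows that $d_n(X_t,\oX_t)^2+\|\xi(t)\|_{\ell^2}^2$ is at most $\mre^{-5r-\kappa t/4}$ times a fixed polynomial in $r+t$. For large $r$ it is thus at most $\mre^{-4r-\kappa t/5}$. Since $|G(\oh)-G(h)|\le CG^2\|\eta''\|_2$, neither stopping condition can be met, and $\tau=\infty$. It remains to glue $(X_t,\oX_t)$ to a maximal coupling of the law of $\oX_t$ and $P_t^n(\oX_0,\cdot)$.
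\end{proof}

\subsection{Reaching the state of rest}
Next, we show that solutions come close to $(h,\Psi)=(1,0)$ with positive probability. Our bounds hold only in probability, so we cannot simply condition on small Brownian paths. We instead turn the driving processes into strongly damped Ornstein-Uhlenbeck processes, which are familiar from the study of random attractors \cite{CF}. Recall $R_1=\alpha\min\{1,\rho_0^2/2\}$, and let $R_0\coloneqq R_1/24$.

\begin{prop}\label{prop:irred}
For every $\eps>0$, there are $T$, $p_0>0$ and $n_0\in\N$ such that $P^n_T(X_0,\{\cV\le\eps\})\ge p_0$ for all $n\ge n_0$ and all $X_0\in\cX_n$ with $\cV(X_0)\le R_0$.
\end{prop}

\begin{proof}
Let $\tau$ be the first time at which $\cV=R_1$. Up to $\tau$, the height is moderate and $E\le\alpha$. For $\cV_0=S+C_2E$, Proposition~\ref{prop:distance} and \eqref{eq:energy} then give $\cV_0\le\cV\le3\cV_0$ and
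\begin{equation}\label{eq:V0}
\rd\cV_0\le\Bigl(-\frac14\cD+\frac{C_2}2\sum_jm_h(\sigma_n^j)\Bigr)\srd t+\sum_j\ell_h^j(C_2\Psi+\Phi_h)\srd\beta_j .
\end{equation}
We choose $T$, then $N\in\N$, and then $k\in\N$ large, and take $n\ge n_0\coloneqq k$. In this proof, $\hC$ may depend on $N$. Let $\bQ$ be the measure, equivalent to $\bP$ up to time $T$, under which the processes $\tilde\beta_j=\beta_j+k^2\int_0^{\cdot}\beta_j\srd s$ for $j\le N$ and $\beta_j$ for $j>N$ are independent Brownian motions. Its density does not depend on $n$ or $X_0$. Write $\beta=(\beta_j)_{j\le N}$. Then $\E_\bQ|\beta(t)|^4\le\hC k^{-4}$. Also, $\E_\bQ\sup_{t\le T}|\beta(t)|^2\to0$ as $k\to\infty$, by dominated convergence in the formula $\beta(t)=\tilde\beta(t)-k^2\int_0^t\mre^{-k^2(t-s)}\tilde\beta(s)\srd s$.

The vector $\sigma^j\in H$ depends continuously on $h\in\rC^1$, so it stays in a compact set when $h$ is moderate. We claim that
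\[
\theta_k\coloneqq k^{-1}+\sup\bigl\{|\sigma^j-\sigma^j_k|+k^{-1}\|\sigma^j_k\|:j\le N,\ h\text{ moderate}\bigr\}\to0 .
\]
Indeed, for $i\le k$ we have $|\sigma^j-\sigma^j_k|\le C|\sigma^j-\Pi_i\sigma^j|$, and \eqref{eq:spectral} gives $\|\sigma^j_k\|\le i|\sigma^j|+Ck|\sigma^j-\Pi_i\sigma^j|$.

For $j\le N$ and $i\ge1$, put
\[
y_j=C_2m_h(\Psi,\sigma^j_k)+\ell^j_h(\Phi_h),\qquad z_{ij}=C_2m_h(\sigma^i_k,\sigma^j_k).
\]
By orthogonality and \eqref{eq:spectral},
\begin{equation}\label{eq:y}
|\ell^j_h(C_2\Psi+\Phi_h)-y_j|=C_2|m_h(\Psi-\Pi_k\Psi,\sigma^j-\sigma^j_k)|\le C\theta_kk^{-1}\|\Psi\| .
\end{equation}
By Lemma~\ref{lem:forms}, the map $h\mapsto\sigma^j_k\in H$ is Lipschitz, uniformly in $k$. Testing \eqref{eq:weak} with $\sigma^j_k$, we find $\rd y_j=\vartheta_j\srd t+\sum_iz_{ij}\srd\beta_i$, where up to $\tau$
\[
|\vartheta_j|\le\hC k\theta_k(1+\|\Psi\|),\qquad|\dot z_{ij}|\le\hC\|\Psi\| .
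\]
The corrector $J=\sum_{j\le N}y_j\beta_j-\frac12\sum_{i,j\le N}z_{ij}\beta_i\beta_j$ satisfies $|J|\le\hC(|\beta|+|\beta|^2)$ and
\[
\rd J=\sum_{j\le N}\bigl(y_j\srd\beta_j+(\tfrac12z_{jj}+\vartheta_j\beta_j)\srd t\bigr)-\frac12\sum_{i,j\le N}\dot z_{ij}\beta_i\beta_j\srd t+\sum_{j\le N<i}z_{ij}\beta_j\srd\beta_i .
\]
We subtract this from \eqref{eq:V0}, and use \eqref{eq:y} and $m_h(\sigma^j_n)-m_h(\sigma^j_k)\le C\theta_k^2$. Let $B_N=\sum_{j>N}(\|f_j\|_\infty^2+\|g_j\|_2^2)$ and $\varsigma=k\theta_k|\beta|+|\beta|^2$. Under $\bQ$, the drift of $\cV_0-J$ is at most
\[
-\tfrac14\cD+CB_N+\hC\theta_k^2+\hC\varsigma(1+\|\Psi\|)\le-c\cV_0+CB_N+\hC(\theta_k^2+\varsigma+\varsigma^2).
\]
As $k\to\infty$, both $\sup_t\E_\bQ\varsigma^2$ and $\E_\bQ\sup_{t\le T\wedge\tau}|J|$ tend to zero. Apply It\^o's formula to $\mre^{ct}(\cV_0-J)$. Given $T$, we can choose $N$ and then $k$ such that
\[
\E_\bQ\bigl[\mre^{c(T\wedge\tau)}\cV(X_{T\wedge\tau})\bigr]\le3\,\E_\bQ\bigl[\mre^{c(T\wedge\tau)}\cV_0(X_{T\wedge\tau})\bigr]\le6R_0=R_1/4 .
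\]
Take $T>0$ with $\eps\mre^{cT}\ge R_1$. The random variable on the left is at least $R_1$, unless $\tau>T$ and $\cV(X_T)\le\eps$. Hence $\bQ(\cV(X_T)\le\eps)\ge\frac34$. Since the density of $\bQ$ is fixed, the assertion follows.
\end{proof}

\subsection{Mixing for observables that depend on finitely many modes}
We combine the last two propositions on time blocks of length comparable to $r$.

\begin{prop}\label{prop:weakmix}
Let $k\in\N$, and let $\varphi\colon\cX\to[-1,1]$ satisfy
\begin{equation}\label{eq:class}
|\varphi(X)-\varphi(\oX)|\le\bigl(\cW(X)+\cW(\oX)\bigr)d_k(X,\oX).
\end{equation}
Then $|P_t\varphi(X)-P_t\varphi(\oX)|\le\hC(\cW(X)+\cW(\oX))\exp(-t^{\delta/7})$, with $\hC$ independent of $k$.
\end{prop}

\begin{proof}
By \eqref{eq:conv} and the tightness of \eqref{eq:bounds}, it suffices to prove this for $P^n_t$ and all large $n$. Note that $d_k\le d_n$ for $n\ge k$. Fix $r_0\ge1$ for which Proposition~\ref{prop:coupling} holds with probability at least $\frac12$. Fix $\eps\le1$ so small that $\cO=\{\cV\le\eps\}$ has $d_\infty$-diameter at most $\mre^{-C_5r_0}$, and let $T$, $p_0$ be given by Proposition~\ref{prop:irred}. For a large parameter $r$, put
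\[
\eps_r=2\exp(-r^{\delta/3}),\qquad s=r+T+10C_5r/\kappa,\qquad\Delta_t(X,\oX)=|P^n_t\varphi(X)-P^n_t\varphi(\oX)| .
\]
Let $\omega(t)\in[0,2]$ be the least number such that
\begin{equation}\label{eq:omega}
\Delta_t(X,\oX)\le\omega(t)+\eps_r\bigl(\cW(X)+\cW(\oX)\bigr)\qquad\text{for all }X,\oX\in\cX_n .
\end{equation}
The term $\omega(t)$ can be omitted if $\cV(X)>r^\delta$ or $\cV(\oX)>r^\delta$, because the last term is then at least $2$. It can also be omitted if $d_n(X,\oX)\le\mre^{-C_5r}$. Indeed, we may then assume $\cV(X),\cV(\oX)\le r^\delta$, and Proposition~\ref{prop:coupling} gives, for large $r$ and all $t$,
\[
\Delta_t(X,\oX)\le2\exp\bigl((1+r+t)^{1/3}-2r-\kappa t/10\bigr)+\hC\exp(-r^\delta)\le\eps_r .
\]

Now let $\cV(X),\cV(\oX)\le r^\delta$. On $\{\cV>R_0\}$ we have $\cD\ge c\alpha$. So Proposition~\ref{prop:lyap}(b) yields
\[
\frac1r\int_0^rP^n_t(X,\{\cV>R_0\})\srd t\le\frac C\alpha\bigl(r^{\delta-1}+B\bigr)\le\frac15,
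\]
and likewise for $\oX$. Hence there is $t_1\le r$ at which both probabilities are at most $\frac12$. By Proposition~\ref{prop:irred}, the measures $P^n_{t_1+T}(X,\cdot)$ and $P^n_{t_1+T}(\oX,\cdot)$ both give mass at least $p_0/2$ to $\cO$.

Let $t_2=s-t_1-T\ge10C_5r/\kappa$. For $X',\oX'\in\cO\cap\cX_n$, we apply Proposition~\ref{prop:coupling} with the parameter $r_0$ at time $t_2$. With probability at least $\frac12$, the coupled states are within distance $\mre^{-C_5r}$. Therefore
\[
\Delta_{t+t_2}(X',\oX')\le\tfrac12\omega(t)+\eps_r\bigl(P^n_{t_2}\cW(X')+P^n_{t_2}\cW(\oX')\bigr).
\]
For all other pairs, this holds with $\omega(t)$ in place of $\frac12\omega(t)$. We integrate with respect to the product of the two measures above, and use $P_s^n\cW\le\cW+\hC s$. This gives
\[
\omega(t+s)\le(1-p_0^2/8)\,\omega(t)+\hC s\eps_r,\qquad\text{so}\qquad\omega(t)\le2(1-p_0^2/8)^{\lfloor t/s\rfloor}+\hC s\eps_r .
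\]
For large $t$, we choose $r=t^{1/2}$ and insert the result into \eqref{eq:omega}. For bounded $t$ there is nothing to prove.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixing}}
It remains to control the high modes at a fixed time. The dissipation controls them on time average, and the energy inequality bridges the difference.

For $X=(h,\Psi)$, let $X^{(k)}=(h,\Pi^h_k\Psi)$. The vector $\Xi=\Pi^{\oh}_k\oPsi-\Pi^h_k\Psi\in V_k$ satisfies
\[
m_{\oh}(\Xi)=\langle M_{\oh}\oPsi-M_h\Psi,\Xi\rangle+(m_h-m_{\oh})(\Pi^h_k\Psi,\Xi).
\]
Hence $\dist(X^{(k)},\oX^{(k)})\lesssim k(1+|\Psi|)\,d_k(X,\oX)$. Let $\psi=E/(1+E)$, and put $\varphi_k(X)=\varphi(X^{(k)})$ and $\psi_k(X)=\psi(X^{(k)})$. Since $\cW$ dominates all powers of $G$ and $E$, the functions $\varphi_k/(\hC k)$ and $\psi_k/(\hC k)$ satisfy \eqref{eq:class}.

Set $\varrho_k=\psi-\psi_k$. From $E(X)-E(X^{(k)})=\frac12m_h(\Psi-\Pi^h_k\Psi)$ and \eqref{eq:spectral}, we get
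\begin{equation}\label{eq:rho}
0\le\varrho_k\le Ck^{-2}\cW^{1/2}\cD,\qquad|\varphi-\varphi_k|^2\le|\Psi-\Pi^h_k\Psi|^2\le C\cW\varrho_k .
\end{equation}
Let $t\ge2$ and $s\in[t-1/k,t]$, and write $\theta(t)=\exp(-t^{\delta/7})$. As a function of $E$, $\psi$ is increasing, concave, and $1$-Lipschitz. So Theorem~\ref{thm:wp}(a) and Jensen's inequality give $P_t\psi\le P_s\psi+CB/k$. By Proposition~\ref{prop:weakmix} and \eqref{eq:PW},
\[
|P_t\psi_k(X)-P_s\psi_k(X)|\le\int|P_s\psi_k(\oX)-P_s\psi_k(X)|\,P_{t-s}(X,\rd\oX)\le\hC k\,\theta(t)\cW(X).
\]
Thus $P_t\varrho_k\le P_s\varrho_k+\hC(k^{-1}+k\theta(t))\cW$. We average over $s$ and use \eqref{eq:rho} and \eqref{eq:PW}. This yields
\[
P_t\varrho_k\le\hC\bigl(t/k+k\theta(t)\bigr)\cW,\qquad P_t|\varphi-\varphi_k|\le C(P_t\cW)^{1/2}(P_t\varrho_k)^{1/2}\le\hC t^{1/2}\bigl(t/k+k\theta(t)\bigr)^{1/2}\cW .
\]
Apply Proposition~\ref{prop:weakmix} to $\varphi_k$, and choose $k=\lceil\theta(t)^{-1/2}\rceil$. With $\delta_0=\delta/8$, we obtain for all $t\ge0$
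\[
|P_t\varphi(X_0)-P_t\varphi(\oX)|\le\min\bigl\{2,\hC\bigl(\cW(X_0)+\cW(\oX)\bigr)\mre^{-2t^{\delta_0}}\bigr\}\le\hC\bigl(\cW(X_0)^{1/2}+\cW(\oX)^{1/2}\bigr)\mre^{-t^{\delta_0}} .
\]
Integrating in $\oX$ with respect to the measure $\fm$ from Theorem~\ref{thm:wp} gives the asserted estimate. If $\fm'$ is any invariant probability measure, then $\int\varphi\srd\fm'=\int P_t\varphi\srd\fm'\to\int\varphi\srd\fm$ by dominated convergence. Hence $\fm'=\fm$. \qed

\section{Near-contact states and further discussion}\label{sec:further}

We finally show that near-contact states do occur, however stiff the beam and however weak the noise. This proves Theorem~\ref{thm:intro}(c).

\begin{prop}\label{prop:near}
Assume that $f_1=0$ and that $g_1$ is not constant. Then $\bP(\inf_{t,x}h<\eps)>0$ for every $X_0\in\cX$ and every $\eps>0$. Consequently, every invariant probability measure satisfies $\fm(\min h<\eps)>0$.
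\end{prop}

\begin{proof}
Suppose that $h\ge\eps$ for all times almost surely. Fix $s,T>0$. Let $\bQ$ be the measure, equivalent to $\bP$ up to time $T$, under which $\beta_1(t)-st,\beta_2,\beta_3,\dots$ are independent Brownian motions. Then $h\ge\eps$ on $[0,T]$ also $\bQ$-almost surely. For the Galerkin solutions, \eqref{eq:energy} shows that $E-s(g_1,h)$ has $\bQ$-drift at most $-D+CB$. Moreover, $E-s(g_1,h)\ge K-C_s$. By lower semicontinuity,
\[
\E_\bQ\Bigl[K(X_T)+\int_0^TD(X_t)\srd t\Bigr]\le C_{s,X_0}+CBT .
\]
Choose a smooth periodic $q$ with $(g_1,-q')=1$, and a smooth $\chi_\eps$ that vanishes near $0$ and equals $1$ on $[\eps/2,\infty)$. We test \eqref{eq:weak} with $\Phi(t)=q(x)\chi_\eps(h(t,x)z)\in V$, using the product rule. The corresponding field $w=\nabla^\perp(q(x)\chi_\eps(y))$ is smooth and independent of time. By \eqref{eq:b}, the process $\int_{\cF_h}u\cdot w-(v,q')$ has the $\bQ$-drift
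\[
s+\int_{\cF_h}\bigl(u\cdot(u\cdot\nabla)w-\nu\nabla u:\nabla w\bigr)+\gamma(v'',q''')+\alpha(h,\del_x^5q)\ge s-C_\eps(1+D).
\]
Here we used \eqref{eq:u} and $\|h\|_1=L$, and $C_\eps$ does not depend on $s$ or $T$. The process itself is bounded by $C_\eps(1+K)$. We take expectations, divide by $T$, and let $T\to\infty$. This gives $s\le C_\eps(1+B)$, with a larger $C_\eps$, which is false for large $s$.

If $\fm(\min h<\eps)=0$, then by invariance and continuity of $h$, the solution from $\fm$-almost every $X_0$ satisfies $h\ge\eps$ for all times almost surely. This has just been excluded.
\end{proof}

Three questions remain open. We do not know whether the rate in Theorem~\ref{thm:mixing} can be made exponential. The Kelvin-Voigt damping is used in Lemma~\ref{lem:uniform} and to differentiate $A_h$ in time, so the undamped beam is not covered. Finally, we do not know what happens to a soft beam under strong noise. A static load that is large compared with $\alpha$ admits no positive equilibrium height, and the mean Reynolds stress acts on the beam like such a load. This suggests, but does not prove, that some stiffness condition is necessary for an invariant measure on $\cX$ to exist.

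\end{document}
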